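\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Large cardinals and morasses of every finite gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a recursive definition of simplified morasses of arbitrary finite gap, and add them by directed-closed forcing that preserves cofinalities and the GCH. A reverse Easton iteration yields morasses of every finite gap at every regular uncountable cardinal, including gap-2 morasses in Velleman's sense, while preserving all supercompact and extendible cardinals. In the extension, the gap-$n$ two-cardinal theorem holds for all $n$ and all regular targets. A variant forces the theorem for all targets, over any model of the GCH, and keeps a supercompact $\ka$ $\ka^{+k}$-supercompact for every $k<\omega$, which is optimal. Finally, relative to a supercompact cardinal, gap-$n$ transfer does not imply gap-$(n+1)$ transfer for any $n\geq2$. This answers a question of Friedman and Golshani.
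\end{abstract}

\maketitle

\section{Introduction}

Jensen invented morasses to settle the two-cardinal problem in $L$. A structure with a distinguished predicate $U$ has \emph{type} $(\theta,\la)$ if its size is $\theta$ and $|U|=\la$. We write
\[(\mu^{+n},\mu)\to(\la^{+n},\la)\]
if every theory of size at most $\la$ with a model of the first type has one of the second. \emph{Gap-$n$ transfer to $\la$} asserts this for all infinite $\mu$, and \emph{gap-$n$ transfer} asserts it for all infinite $\mu$ and $\la$. Gap-1 morasses suffice for gap-2 transfer (see \cite{Dev}). In unpublished work, Jensen used morasses of higher gap to prove gap-$n$ transfer in $L$ for every $n$.

Friedman's outer model programme \cite{Fr} seeks to force such features of $L$ while keeping very large cardinals. For gap-1 morasses this was done in \cite{Fr} and by Brooke-Taylor and Friedman \cite{BF}. Less is known about higher gaps. Forcing constructions of morasses go back to Stanley's thesis \cite{Sta}, and Velleman \cite{V2} forced a simplified gap-2 morass at a single cardinal. Simplified morasses of higher gap have been studied by Morgan \cite{Mor} and Szalkai \cite{Sz}.

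In this article we treat all finite gaps, and the transfer theorems themselves. Over any model of the GCH we force morasses of every finite gap at every regular uncountable cardinal, and gap-$n$ transfer to every regular cardinal for every $n$. The forcing preserves cofinalities, the GCH, and all supercompact and extendible cardinals (Theorems \ref{global} and \ref{large}). Singular targets can be included as well, at the cost of exactly as much supercompactness as gap-1 transfer already forbids.

The same forcing separates the gaps. Silver \cite{Sil} showed that gap-1 transfer does not imply gap-2 transfer. Friedman and Golshani \cite[Question 4.1]{FG} asked whether, for $n>1$, gap-$n$ transfer can hold while gap-$(n+1)$ transfer fails. Theorem \ref{separate} shows that it can, for every such $n$.

The main idea is that a finite morass has a \emph{free} amalgamation, characterised by a universal property. One short induction on the gap establishes this, and it then serves both in amalgamating forcing conditions and in the model theory. Our successor steps follow the left- and right-branching embeddings of \cite{V2}, which are also the basis of the recursion in \cite{Sz}. The reduction of transfer to finite colour patterns is due to Shelah \cite{Sh}. The reflection argument in the forcing is of the kind familiar from side conditions, and morass-like systems of models of several sizes occur in Gitik's preparation forcing \cite{Git} (see also \cite{Mer}). We do not claim that our morasses of gap at least $3$ are equivalent to Jensen's, and so we prove the transfer theorem for them directly.

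\section{Basic definitions}

\subsection{Systems and steps}

We define $n$-systems and $n$-steps by simultaneous recursion. A \emph{$0$-system} is a strict partial order $A$, and homomorphisms are order-preserving maps. For uniformity, each $\ze\in A$ is called a \emph{point}, a \emph{level}, and a \emph{cut of level $\ze$}. Let $A|\ze$ be its set of predecessors, $\hat\ze:A|\ze\to A$ the inclusion, and $e|\ze$ the restriction of a homomorphism $e$ to $A|\ze$. A \emph{parameter} of $A$ is a point or the dummy symbol $*$, which all homomorphisms fix.

\begin{defn}
An \emph{$n$-step} consists of $n$-systems $D$ (the \emph{source}) and $B$ (the \emph{target}), a level $\eta$ of $B$, a homomorphism $\iota:D\to B|\eta$, a parameter $x$ of $D$, and the following.
\begin{enumerate}
\item If $x$ is a cut of $D$, of level $j$: a homomorphism $\rho:D\to B$ with $\rho(j)=\eta$ and $\rho|j=\iota\circ\hat x$. We then say that the step \emph{splits}.
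\item If $x$ is not a cut of $D$ and $n>0$: an arrow $h:\eta^+\to\infty$ of $B$. We then require $\iota(x)$ to be the parameter of the step of $B$ at $\eta$.
\end{enumerate}
Each cut $X$ of $B$ of level $\eta$ is a \emph{left branch} of the step, acting by $\hat X\circ\iota$. A splitting step also has the \emph{right branch} $\rho$. A homomorphism of steps is a pair of homomorphisms, between the sources and between the targets, respecting all the data.
\end{defn}

\begin{defn}
An \emph{$(n+1)$-system} $A$ consists of:
\begin{enumerate}
\item a strict partial order of \emph{levels};
\item a category whose objects are the levels $\ze$, formal copies $\ze^+$, and $\infty$, in which non-identity arrows only go upwards; here $\ze<\ze^+<\xi$ for levels $\ze<\xi$, and $\infty$ is greatest;
\item a functor $a\mapsto A_a$ from this category to $n$-systems;
\item for each level $\ze$, an $n$-step from $A_\ze$ to $A_{\ze^+}$, and for each of its branches a designated arrow $\ze\to\ze^+$ acting as that branch does.
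\end{enumerate}
The \emph{top} of $A$ is $A_\infty$. The \emph{cuts of level $\ze$} are the arrows $\ze\to\infty$. The \emph{points} of $A$ are those of its top. The \emph{parameters} of $A$ are its cuts and the parameters of its top.

A homomorphism $e:A\to A'$ is a functor that is order-preserving on levels and respects ${}^+$, $\infty$ and the designated arrows, together with natural homomorphisms $e_a:A_a\to A'_{e(a)}$ such that each $(e_\ze,e_{\ze^+})$ is a homomorphism of steps.

The system $A|\ze$ has the levels below $\ze$, with the object $\ze$ in the role of $\infty$. We write $e|\ze:A|\ze\to A'|e(\ze)$ for the restriction of $e$. For a cut $X$ of level $\ze$, the homomorphism $\hat X:A|\ze\to A$ acts by $X$ on the top, composes arrows into the top with $X$, and is otherwise the identity.
\end{defn}

Directly from the definitions,
\begin{equation}\label{nat}
e\circ\hat X=\widehat{e(X)}\circ(e|\ze).
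\end{equation}
A splitting $0$-step is modelled on the successor step of a simplified gap-1 morass \cite{V1}, and a splitting $1$-step on that of a gap-2 morass \cite{V2}.

A system is a many-sorted algebraic structure. Its \emph{elements} are its levels, its arrows and the elements of the $A_a$. Subsystems, directed unions and direct limits have their usual meanings.

\subsection{Free frames}

The \emph{free $0$-frames} are the finite linear orders. Free $(n+1)$-frames are certain finite systems, defined in the course of the next proof. Among them is the \emph{empty} frame, with no levels and empty top, which has a unique homomorphism into every system.

\begin{lemma}\label{free}
For each free $n$-frame $F$ and parameter $x$ of $F$ there is an $n$-step $F\st x$ with source $F$, parameter $x$ and a free target $F'$, such that $\iota:F\to F'|\eta$ is an isomorphism and the following holds. If $d$ is a homomorphism from $F$ to the source of an $n$-step $t$, and $d(x)$ is the parameter of $t$, then $d$ extends uniquely to a homomorphism of steps $(d,d\st x):F\st x\to t$.
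\end{lemma}
\begin{proof}
Let $n=0$ and $F=k$, and put $\eta=k$. For $x=*$ take $F'=k+1$. For $x=j$ take $F'=2k-j$, with $\rho(i)=i$ for $i<j$ and $\rho(i)=k+i-j$ otherwise. The universal property is immediate.

Assume the lemma for $n$. A \emph{free $(n+1)$-frame} $F$ is specified by a sequence $x_0,\dots,x_{k-1}$, as follows. Its levels are the $i<k$, and we write $k$ for $\infty$. The frame $F_0$ is empty, $x_i$ is a parameter of $F_i$, the step at $i$ is $F_i\st{x_i}$, and $F_{i+1}$ is its target. The category is freely generated by the branches and by one \emph{link} $i^+\to i+1$ for each $i$, acting as the identity.

By the inductive hypothesis, homomorphisms $d:F\to A$ correspond exactly to \emph{chains}. A chain consists of levels $\ze_0<\dots<\ze_{k-1}$ of $A$ and arrows $h_i:\ze_i^+\to\ze_{i+1}$, where $\ze_k=\infty$. It is required that, with $d_0$ the empty map and $d_{i+1}=h_i\circ d_i\st{x_i}$, each $d_i(x_i)$ be the parameter at $\ze_i$.

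If $x$ is a parameter of the top of $F$, let $F'$ be specified by $x_0,\dots,x_{k-1},x$. Let $\eta=k$, and let $h$ be the last link. Given $d$ and $t$, the chain of $d\st x$ must be that of $\iota^t\circ d$ followed by $\eta^t,h^t$, and this is indeed a chain.

Now let $x$ be a cut of level $j$. For $j\leq i\leq k$ write $i'=k+i-j$. Define $F'$ by continuing $F$, together with maps $\rho_i:F_i\to F'_{i'}$, as follows:
\[\rho_j\text{ is the action of }x,\qquad x_{i'}=\rho_i(x_i),\qquad \rho_{i+1}=\rho_i\st{x_i}.\]
Let $\eta=k$. The chain of $\rho$ has levels $0,\dots,j-1,j',\dots,(k-1)'$. Its arrows are the links, except that the link into $j$ is followed by $x$. Thus $\rho|j=\hat x$.

Given $d$ and $t$, put $c=\iota^t\circ d$ and $e=\rho^t\circ d$. Then $e(j)=\eta^t$, and $e|j=c\circ\hat x$ by \eqref{nat}. The chain of $d'=d\st x$ must be the chain of $c$ followed by that of $e$ from level $j$ on. To see that this is a chain, we show inductively that $d'_{i'}\circ\rho_i=e_i$. For $i=j$ this is the top component of $c\circ\hat x=e|j$. If it holds for $i<k$, then $d'_{i'}(x_{i'})=e_i(x_i)$ is the required parameter. Uniqueness for $n$ gives $d'_{i'}\st{x_{i'}}\circ\rho_i\st{x_i}=e_i\st{x_i}$, so it holds for $i+1$. Finally, $d'|k=c$ and $d'\circ\rho=e$, since in each case the two chains agree.
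\end{proof}

\subsection{Frames and morasses}

A homomorphism defined on a free frame is injective on levels of every sort, in particular on points, so its range is a subsystem. It need not be injective on arrows.

\begin{defn}
An \emph{$n$-frame} is an $n$-system in which every finite set of elements is \emph{covered}, that is, lies in the range of a homomorphism from a free $n$-frame.
\end{defn}

Directed unions of frames are frames. If $A$ is a frame, its levels are linearly ordered, and all $A|\ze$ and $A_a$ are frames.

\begin{lemma}\label{tight}
Let $t$ be an $n$-step, and let $D$ be a subframe of its source containing its parameter. As $d:F\to D$ and $x$ vary as in Lemma \ref{free}, the ranges of the maps $d\st x$ form a directed family. Their union is a frame of size at most $|D|+\aleph_0$. It is the target of a substep $t[D]$ of $t$ with source $D$, whose map $\iota$ is surjective.
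\end{lemma}
\begin{proof}
The ranges of the maps $d$ are directed. Suppose $\ran d_1\subseteq\ran d$. The range of $(d,d\st x)$ is a substep of $t$. Applying Lemma \ref{free} to $d_1$ and this substep, and using uniqueness, we get $\ran d_1\st{x_1}\subseteq\ran d\st x$. The rest follows by taking unions.
\end{proof}

A step $t$ with source $D$ is \emph{tight} if $t=t[D]$. The customary morass axioms now hold automatically.

\begin{prop}\label{shape}
Let $A$ be an $(n+1)$-frame, and let $b$ be a level or $\infty$.
\begin{enumerate}
\item Each step of $A$ is tight, and each arrow $\ze\to\ze^+$ is a branch.
\item Each arrow factors through each intermediate object.
\item If no level precedes $b$, then $A_b$ is empty. If $\ze$ is the last level before $b$, there is exactly one arrow $\ze^+\to b$, and it acts surjectively.
\item Otherwise, given finitely many non-identity arrows into $b$ and elements of $A_b$, there is an arrow $g:\xi\to b$, with $\xi<b$ a level, such that the arrows factor through $g$ and the elements lie in its range.
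\end{enumerate}
\end{prop}
\begin{proof}
Items (1)--(3) hold in free frames, and follow by covering the elements concerned. For (4), cover the given data together with some level below $b$. Everything then passes through the image $\ze^+\to b$ of one link. Factor this through a level between $\ze$ and $b$.
\end{proof}

\begin{defn}
Let $\ka$ be regular and uncountable. A \emph{$(\ka,0)$-morass} is a well-order of type $\ka$. A \emph{$(\ka,n+1)$-morass} is an $(n+1)$-frame $M$ such that its levels have order type $\ka$, each $M|\ze$ has size less than $\ka$, each $\hat X$ is injective, and its top is a $(\ka^+,n)$-morass.
\end{defn}

\section{Cardinal transfer from a morass}\label{transfer}

\subsection{Minimal colourings}

Let $n\geq1$. For sets $a,a'$ of points of a free $n$-frame $E$, write $a\approx a'$ if $a=a'$, or if $a$ and $a'$ are the images of one set under two cuts of the same level.

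\begin{defn}
An \emph{$n$-minimal colouring for $\la$} is a function $c:[\la^{+n}]^{<\omega}\to\la$ with the following property. Each finite $z\subseteq\la^{+n}$ has an increasing map $u$ into the points of a free $n$-frame such that, for $a,a'\subseteq z$, $c(a)=c(a')$ implies $u[a]\approx u[a']$.
\end{defn}

\begin{lemma}\label{colour}
If there is a $(\la,n)$-morass $M$, there is an $n$-minimal colouring for $\la$.
\end{lemma}
\begin{proof}
By Proposition \ref{shape}(4), each finite set $a$ of points is $X_a[\bar a]$ for some cut $X_a$, of level $\ze_a$ say. Put $c(a)=(\ze_a,\bar a)$. There are at most $\la$ colours. Given $z$, take $e$ covering $z$ and all $X_a$ and $\bar a$ for $a\subseteq z$, and let $u=e^{-1}\restr z$. This works because $e$ is injective on levels and on the points at each level.
\end{proof}

The name is justified by the following theorem.

\begin{thm}\label{realise}
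Let $\mu$ be infinite, and assume $2^{\mu^{+i}}=\mu^{+i+1}$ for $i<n-1$. For every $f:[\mu^{+n}]^{<\omega}\to\mu$ and every free $n$-frame $E$, there is an increasing map $v$ from the points of $E$ to $\mu^{+n}$ such that $a\approx a'$ implies $f(v[a])=f(v[a'])$.
\end{thm}

\subsection{The system of elementary submodels}\label{models}

To prove the theorem, we organise elementary submodels into a system, so that Lemma \ref{free} applies. Put $\theta=\mu^{+n}$ and $\mu_m=\mu^{+(n-1-m)}$ for $m<n$. Let $T_0$ be the theory of $(H_{\theta^+},\in,\mu,f)$.

Let $K\models T_0$, possibly ill-founded. We identify an element of $K$ with the set of its $K$-members. Cardinality, transitivity and closure are computed in $K$. By contrast, ``elementary'' and ``satisfies $T_0$'' refer to the standard formulas, and so are expressed by sets of formulas.

Say that $N\in K$ is \emph{$m$-sized} if $|N|=\mu_m$, $\mu_m+1\subseteq N$ and, in case $m<n-1$, $N$ is closed under $\mu_{m+1}$-sequences. An \emph{$m$-model} is an $m$-sized $N\prec K$. An \emph{$m$-structure} is a transitive $m$-sized model of $T_0$ with the same $\mu_m$ as $K$. An \emph{$m$-map} is an elementary embedding that belongs to $K$ and fixes $\mu_m+1$ pointwise.

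We define $m$-systems $S_m(K)$ for $m<n$, with a model $K_\ze$ attached to each level $\ze$, such that:
\begin{enumerate}
\item[(a)] The sorts of $S_m(K)$ are defined by sets of formulas, and its order and operations by formulas. Thus an elementary $\tau:K\to K'$ induces a homomorphism $S_m(\tau)$, by applying $\tau$ to everything.
\item[(b)] $S_m(K)|\ze=S_m(K_\ze)$. A cut $X$ of level $\ze$ is an $m$-map $K_\ze\to K$, and $\hat X=S_m(X)$.
\end{enumerate}
Let $S_0(K)$ be the $0$-models ordered by $\in$. Here $K_\ze=\ze$, and the cut $\ze$ is identified with the inclusion.

For $m>0$, a level $\ze$ of $S_m(K)$ is a tuple consisting of an $m$-structure $K_{\ze^+}$ and the following elements of it:
\begin{itemize}
\item an $m$-structure $K_\ze$ and a parameter $x$ of $S_{m-1}(K_\ze)$;
\item a level $\eta$ of $S_{m-1}(K_{\ze^+})$ and an $m$-map $\iota:K_\ze\to K_\eta$;
\item if $x$ is a cut, of level $j$: an $m$-map $\rho:K_\ze\to K_{\ze^+}$ with $\rho(j)=\eta$ and $\rho\restr K_j=\iota\circ x$;
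\item if $x$ is not a cut and $m>1$: an arrow $h:\eta^+\to\infty$, where we require $\iota(x)$ to be the parameter at $\eta$.
\end{itemize}
By (a) and (b), this induces a step from $S_{m-1}(K_\ze)$ to $S_{m-1}(K_{\ze^+})$. Its branches are induced by the $m$-maps $X\circ\iota$ and $\rho$. Put $\ze<\xi$ if $\ze\in(H_{\mu_m^+})^{K_\xi}$. Let $K_\infty=K$ and $S_m(K)_a=S_{m-1}(K_a)$. For $a<b$, the arrows $a\to b$ are the $m$-maps $K_a\to K_b$ that belong to $K_b$.

Property (a) is clear. The first part of (b) holds because $K_\ze$ is transitive and suitably closed. For the second, a cut $X$ fixes $(H_{\mu_m^+})^{K_\ze}$ pointwise. Hence it fixes the levels below $\ze$ and the arrows between them, and $X(g)=X\circ g$ for arrows $g$ into $\ze$.

\begin{lemma}\label{level}
Let $K\models T_0$ be recursively saturated, $m<n$ and $z\in K$. Then $S_m(K)$ has a cut $X$, of level $\ze$ say, with $z\in\ran X$. If $m>0$ and $x$ is a parameter of $S_{m-1}(K)$, we may arrange that $X$ sends the parameter at $\ze$ to $x$, and that there is an arrow $\ze^+\to\infty$.
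\end{lemma}
\begin{proof}
By the cardinal arithmetic and recursive saturation, every element of $K$ lies in an $m$-model. This settles $m=0$. For $m>0$, take an $m$-model containing $z$ and $x$, and let $X:L\to K$ invert its transitive collapse. We first find data as in the definition of a level, with $K_\ze=L$ and parameter $\bar x=X^{-1}(x)$, but with $K$ in place of $K_{\ze^+}$.

Suppose that $x$ is a cut of level $\eta$, and put $N=\ran x$. Then $N\prec K$ is closed under $\mu_m$-sequences, so it contains $L$ and $X\cap(L\times N)$. By elementarity and recursive saturation, this partial map extends to an elementary $X':L\to K$ with $X'\in N$. Put $\iota=x^{-1}\circ X'$ and $\rho=X$. For $y$ in the domain of $\bar x$ we have $X(\bar x(y))=x(X(y))\in N$. Hence $X'$ agrees with $X$ at $\bar x(y)$, and $\iota(\bar x(y))=X(y)$, as required.

If $x$ is not a cut, use the lemma for $m-1$. It gives a level $\eta$ and a cut $Y$ of that level with $X\in\ran Y$. If $m>1$, it also gives $h$, and $Y$ sends the parameter at $\eta$ to $x$. Put $\iota=Y^{-1}\circ X$.

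In either case, take an $m$-model containing all these data, and let $K_{\ze^+}$ be its collapse. The collapse fixes $L$ and turns the data into a level $\ze$. Its inverse is an arrow $\ze^+\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realise}]
Let $K\models T_0$ be $\aleph_1$-saturated and put $S=S_{n-1}(K)$. The \emph{colour} of a finite set $a$ of points is $f(\{N\cap\theta: N\in a\})$, and likewise in each $K_\ze$. Cuts of $S$ preserve colours, since they are elementary and fix $\mu$ pointwise.

Let $E$ be specified by $x_0,\dots,x_{k-1}$. We construct homomorphisms $d_i:E_i\to S$ such that $d_{i+1}\circ g$ and $d_i$ give the same colours, for each branch $g$ at level $i$. Given $d_i$, let $C=\ran d_i$ and $x=d_i(x_i)$. It suffices to find a step from $C$ to $S$ with parameter $x$ whose branches preserve colours, for we may then take $d_{i+1}=d_i\st{x_i}$. Let $\bar c$ list the finitely many elements of $K$ that make up $C$.

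If $x$ is not a cut, apply Lemma \ref{level} to $\bar c$ and $x$, and take $\iota=\hat X^{-1}\restr C$.

If $x$ is a cut, of level $\eta$, let $N=\ran x$. By saturation, some $\bar c'$ in $N$ realises the type of $\bar c$ over $\bar c\cap N$ and the colours occurring in $C$. By (a), sending $\bar c$ to $x^{-1}(\bar c')$ gives a colour-preserving homomorphism $\iota:C\to S|\eta$. The elements of $\hat x[C|\eta]$ lie in $N$, so $\iota\circ\hat x$ is the identity on $C|\eta$. We may therefore take $\rho$ to be the inclusion.

Now $y\mapsto d_k(y)\cap\theta$ is a map of the required kind in $K$. The existence of such a map is a first-order sentence, so it holds in $H_{\theta^+}$.
\end{proof}

\subsection{The transfer theorem}

Given a theory $T$, add constants for $\omega$ distinct members of $U$, and then Skolem functions. Call $T$ \emph{$n$-consistent} if, for every free $n$-frame $E$, the result is consistent with there being distinct elements $v_y$, indexed by the points of $E$, such that
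\begin{equation}\label{ident}
U(\tau(v_a))\ \longrightarrow\ \tau(v_a)=\tau(v_{a'})
\end{equation}
for all terms $\tau$ and all $a\approx a'$. Here $v_a$ lists the $v_y$ for $y\in a$ in increasing order of $y$. This notion is absolute, and for single sentences it is $\Pi^0_1$.

\begin{thm}\label{twocard}
Assume the GCH. A theory with a model of type $(\mu^{+n},\mu)$ is $n$-consistent. If there is an $n$-minimal colouring $c$ for $\la$, then every $n$-consistent theory of size at most $\la$ has a model of type $(\la^{+n},\la)$, and gap-$m$ transfer to $\la$ holds for $1\leq m\leq n$.
\end{thm}
\begin{proof}
Given a model on $\mu^{+n}$ and finitely many terms, colour each finite set by recording which of the terms take values in $U$ on it, and what those values are. Theorem \ref{realise} and compactness give the first assertion.

For the second, use $\la$ constants for distinct members of $U$, and constants $v_\xi$ for $\xi<\la^{+n}$ naming distinct elements. Impose \eqref{ident} whenever $c(a)=c(a')$. By minimality and $n$-consistency this is finitely satisfiable. In the Skolem hull of the constants, a member of $U$ is determined by a term and a colour. So the hull has type $(\la^{+n},\la)$.

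Finally, gap-$(m+1)$ transfer to $\la$ implies gap-$m$ transfer to $\la$. Enlarge a given model to size $\mu^{+m+1}$, with a linear order whose proper initial segments are uniformly images of the original universe. After transfer, the part corresponding to the original model has size at least $\la^{+m}$. Take an elementary substructure of that size containing $U$.
\end{proof}

\section{Forcing morasses to exist}\label{forcing}

From now on the ground model satisfies the GCH.

\subsection{Definitions}

Fix a regular uncountable $\ka$ and $n\geq1$. Put $\ka_m=\ka^{+(n-m)}$ for $m\leq n$. We let $q_0$ always denote the $0$-frame $\ka_0$.

\begin{defn}\label{cond}
A condition of $\PP(\ka,n)$ is a sequence $q=(q_1,\dots,q_n)$ such that for each $m\geq 1$:
\begin{enumerate}
\item $q_m$ is an $m$-frame of size less than $\ka_m$ whose levels form an ordinal;
\item its arrows are injective homomorphisms, acting as themselves;
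\item apart from its top and the arrows into the top, $q_m$ lies in $H_{\ka_m}$;
\item its top is a subframe of $q_{m-1}$.
\end{enumerate}
We put $q'\leq q$ if for each $m$, either $q_m=q'_m$ or $q_m=\ran\hat X$ for a cut $X$ of $q'_m$.
\end{defn}

An arrow into the top is regarded simply as a function on its domain, so it is unchanged when the top grows. Thus $q'\leq q$ implies $q_m\subseteq q'_m$, and the order is transitive. By (2), each $\hat X$ is injective.

\begin{prop}\label{closed}
$\PP(\ka,n)$ is $\ka$-directed-closed and has size at most $\ka^{+n}$.
\end{prop}
\begin{proof}
The coordinatewise union of a directed set of fewer than $\ka$ conditions satisfies (1)--(4). Let $q$ be a member of the set. Either $q_m$ is the whole union, or $q_m=\ran\hat X$ for a cut $X$ of another member. Since extension only adds levels at the end, $\hat X$ is the same in the union. The size follows from the GCH.
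\end{proof}

\subsection{Extending conditions}

For $i<n$, a condition divides into an \emph{upper part} $(q_1,\dots,q_i)$ and a \emph{lower part} $s=(q_{i+1},\dots,q_n)$. Both are ordered coordinatewise. For $i>0$ the upper parts form $\PP(\ka_i,i)$.

The \emph{top of $s$} is the top of $q_{i+1}$. When we consider lower parts on their own, we allow this to be any $i$-frame. Let $\varphi$ be an injective homomorphism on the top of $s$. Replace that top by its image, and compose the arrows into it with $\varphi$. This induces an isomorphism on $q_{i+1}$, which we apply in the same way to the top of $q_{i+2}$, and so on. We call the resulting lower part $\varphi s$. This operation respects the order.

The \emph{cores} of a condition or lower part are defined by letting $C_n=q_n$, and letting $C_m\subseteq q_m$ be the top of $C_{m+1}$. Cores grow under extension.

\begin{lemma}\label{ext}
Let $u=(q_1,\dots,q_i)$ be an upper part and $s$ a lower part. Let $t$ be an $i$-step from the top of $s$ to $q_i$, with $\iota$ and $\rho$ (if present) injective, whose parameter lies in $C_i(s)$. Then there is a condition $(u,s')$ such that:
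\begin{enumerate}
\item $C_i(s')$ is the target of $t[C_i(s)]$;
\item $s'\leq gs$ for every branch $g$ of $t[C_i(s)]$, as witnessed in each coordinate $m>i$ by a cut in $C_m(s')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n-i$. By Lemma \ref{tight} we may assume that $t$ is tight, with target $B\subseteq q_i$.

Form $q'_{i+1}$ by adding to $q_{i+1}$ a last level $\ze$, carrying a copy of $t$ in $H_{\ka_{i+1}}$, so that $q'_{i+1}|\ze\cong q_{i+1}$. The new top is $B$, and the copying isomorphism is the unique arrow $h:\ze^+\to\infty$. The other new arrows are the branches and all composites.

This is a frame. Indeed, given finitely many of its elements, choose $d:F\to q_{i+1}$ covering the old elements involved and the parameter $d(x)$ of $t$. By tightness we can ensure that $d_\infty\st x$ covers the elements of $B$ involved, including the left branches. Then append $\ze,h$ to the chain of $d$.

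For each branch $g$ of $t$, the cut $h\circ g$ witnesses $q'_{i+1}\leq gq_{i+1}$. If $i+1=n$ we are done. Otherwise, let $t'$ be the non-splitting $(i+1)$-step from the top of $q_{i+2}$ to $q'_{i+1}$ given by $\ze$, the isomorphism $q_{i+1}\to q'_{i+1}|\ze$, the parameter of $t$, and $h$. By the construction in Lemma \ref{free}, the target of $t'[C_{i+1}(s)]$ has last level $\ze$, where it carries the copy of $t[C_i(s)]$. So its top is the target of $t[C_i(s)]$, and the branches of $t'[C_{i+1}(s)]$ are the cuts $h\circ g$ for $g$ as in (2). Apply the inductive hypothesis to $t'$.
\end{proof}

\begin{cor}\label{grow}
Let $q$ be a condition, and let $\gamma<\ka_0$ lie above the points of $q_1$. There is a $q'\leq q$ with $\gamma\in C_0(q')$ such that, for each $m\geq1$, $q_m=\ran\hat X$ for some cut $X\in C_m(q')$.
\end{cor}
\begin{proof}
Apply Lemma \ref{ext} with $i=0$, $\eta=\gamma$, $x=*$ and $\iota$ the inclusion.
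\end{proof}

\subsection{Cardinal preservation}

Let $\QQ$ be a full-support product of countably many \emph{factors}. For now, a factor is any $\PP(\ka^{+l},n)$ with $l<\omega$. Two variants will be admitted in Sections \ref{vell} and \ref{sing}.

Fix $\nu=\ka^{+k}$, with $k<\omega$. Divide each condition of $\QQ$ into an upper part, consisting of the coordinates with $\ka_m>\nu$, and a lower part. The upper parts form a $\nu^+$-directed-closed order $\mathbb U$. Call a factor \emph{divided} if $\ka_i=\nu^+$ for some $i<n$. The remaining factors are entirely upper, or are entirely lower and of size at most $\nu$. Below, the index $i$, the cuts $X,Y$ and the maps on tops are chosen separately in each divided factor. These maps leave the other factors alone.

\begin{lemma}\label{reflect}
Let $\chi$ be large and regular. Let $N\prec H_\chi$ have size $\nu$ and be closed under sequences of length less than $\nu$, with $\nu+1\subseteq N$ and $\QQ\in N$. For each $q\in\QQ\cap N$ there are $q^*\leq q$, an $N$-generic filter $I\subseteq\mathbb U\cap N$ bounded below by the upper part of $q^*$, and cuts $X\in C_i(q^*)$, with the following property.

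Suppose $r\leq q^*$ lies in a dense open $D\in N$. Then there are $(p,\bar s)\in D\cap N$ with $p\in I$, and $r'\leq r$, such that the lower part of $r'$ extends $\hat Y\hat X^{-1}\bar s$ for all cuts $Y\in C_i(r)$ of the same level as $X$. In particular $r'\leq(p,\bar s)$, so $q^*$ is $N$-generic.
\end{lemma}
\begin{proof}
Generate $I$ by a descending $\nu$-sequence in $\mathbb U\cap N$, starting from the upper part of $q$. Let $u^*$ be its union. Replace the upper part of $q$ by $u^*$, and apply Corollary \ref{grow} in each divided factor to obtain $q^*$. If $i>0$, we get $X\in C_i(q^*)$ with $\ran\hat X=u^*_i$. If $i=0$, we use $\gamma=X=N\cap\nu^+$. In either case $\ran\hat X\subseteq N$, and $\ran \hat X$ contains the top of $\bar s$ whenever $(p,\bar s)\in\QQ\cap N$ and $p\in I$. Let $\delta$ be the level of $X$.

Let $r=(u,s)\leq q^*$ lie in $D$. Let $C$ be the top of $s$, and put $R=C\cap\ran\hat X$. Choose an isomorphism $\varphi$ from $C$ onto a frame in $H_\nu$. By the closure of $N$, it contains $\varphi s$ and $\varphi\restr R$, for all factors at once.

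Consider the set of $p\in\mathbb U$ for which there are injective homomorphisms $\psi:\varphi[C]\to p_i$ such that $\psi\varphi$ is the identity on $R$ and $(p,\psi\varphi s)\in D$. This set is open, belongs to $N$, and contains the lower bound $u$ of $I$. It therefore contains some $p\in I$, with witnesses $\psi\in N$. Put $\sigma=\psi\varphi$ and $\bar s=\sigma s$.

Define a step from $C$ to $u_i$ by taking $\eta=\delta$, $\iota=\hat X^{-1}\sigma$, parameter $X$, and $\rho$ the inclusion. Since $\sigma$ fixes $\hat X[C|\delta]\subseteq R$, the map $\iota\circ\hat X$ is the identity on $C|\delta$, as required. Apply Lemma \ref{ext} to obtain $r'$. The right branch gives $r'\leq r$. Each $Y$ as in the statement is a left branch of the substep generated by $C_i(r)$, and it sends $s$ to $\hat Y\hat X^{-1}\bar s$.
\end{proof}

\begin{thm}\label{pres}
$\QQ$ preserves cofinalities and the GCH.
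\end{thm}
\begin{proof}
No sequences of length less than $\ka$ are added, and $|\QQ|\leq\ka^{+\omega+1}$. By Lemma \ref{reflect}, for each $\nu=\ka^{+k}$, every new $\nu$-sequence of ordinals is covered by a ground model set of size $\nu$. These facts give preservation of cofinalities.

We next show that $2^\nu=\nu^+$ in $V[G]$. For a sequence $\delta$ of ordinals below $\nu^+$, one for each divided factor, define a set $\Sigma_\delta$ of lower parts in $V[G]$. Put $s\in\Sigma_\delta$ if, whenever $r\in G$ and $Y\in C_i(r)$ are cuts of level $\delta$, the lower part $\hat Ys$ is defined and is extended by the lower part of a member of $G$.

Suppose $q^*\in G$ is as in Lemma \ref{reflect}, with $X$ of level $\delta$. We claim that for $(p,s)\in\QQ\cap N$,
\[(p,s)\in G\quad\Longleftrightarrow\quad p\in I\text{ and }\hat X^{-1}s\in\Sigma_\delta.\]
From right to left, take $Y=X$. For the converse, $p\in I$ by the genericity of $I$. Let $r\in G$ and $Y$ be given, with $r\leq q^*,(p,s)$ without loss of generality. Apply the lemma below any extension of $r$, taking for $D$ the conditions that extend $(p,s)$ or are incompatible with it. The resulting $\bar s$ extends $s$. So densely many conditions below $r$ have a lower part extending $\hat Y\hat X^{-1}s$. This proves the claim.

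Let $\dot a$ name a subset of $\nu$. By density there is such a $q^*\in G$ with $\dot a\in N$. Then $\dot a^G$ is determined by $\Sigma_\delta$ and the set
\[\{(\alpha,\hat X^{-1}s):\exists p\in I\ \big((p,s)\in N\text{ and }(p,s)\Vdash\alpha\in\dot a\big)\},\]
which lies in $H_{\nu^+}^V$. There are only $\nu^+$ possibilities for this set and $\delta$.

The GCH at $\ka^{+\omega}$ follows because no $\omega$-sequences are added. Above $\ka^{+\omega}$ it follows by counting names.
\end{proof}

\subsection{A morass from a generic}

\begin{thm}\label{generic}
If $G$ is $\PP(\ka,n)$-generic, then $M=\bigcup_{q\in G}q_n$ is a $(\ka,n)$-morass.
\end{thm}
\begin{proof}
Taking tops $n-m$ times in $M$ gives the frame $\bigcup_{q\in G}C_m(q)$. Its levels lie in $\ka_m$, its restrictions have size less than $\ka_m$, and its maps $\hat X$ are injective. It remains to see that its levels are unbounded in $\ka_m$. For $m=0$ use Corollary \ref{grow}. For $m>0$, that corollary and the closure of $\PP(\ka_m,m)$ let us extend the first $m$ coordinates of a condition until $q_m$ is as high as we like. One more application, to the whole condition, puts the next level into $C_m$.
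\end{proof}

\section{Velleman's gap-2 morasses}\label{vell}

In the simplified $(\ka,2)$-morasses of \cite{V2}, every step splits. We use the definition as reproduced in \cite[Section 2]{Irr}, and show that a suborder of $\PP(\ka,2)$ adds one.

Call a $1$-frame \emph{pure} if every level but the first splits. Subframes of pure frames are pure. In a pure frame with at least two levels, the second level carries a single point, and every point of the top is its image under a cut. Let $\PP^v(\ka)$ consist of the $q\in\PP(\ka,2)$ such that $q_1$ is pure, $q_2$ has a second level whose parameter is a point, and all later levels of $q_2$ split. This suborder is non-empty by two applications of Lemma \ref{ext}, and is $\ka$-directed-closed.

\begin{lemma}\label{faith}
Let $A$ be a pure $1$-frame whose arrows are functions, acting as themselves. In any subframe $C$, parallel arrows with the same action on $C$ are equal.
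\end{lemma}
\begin{proof}
Cover the arrows by $e:F\to C$. Arrows from the first level are empty maps, so it suffices to consider arrows $g,g':i\to l$ of $F$ with $1\leq i\leq l$. We prove by induction on $l$:
\begin{enumerate}
\item if $y\in F_l$ is above $g[F_i]$, then $e(y)$ is above $e(g)[A_{e(i)}]$;
\item if $g$ and $g'$ agree on $F_i$, then $e(g)=e(g')$.
\end{enumerate}
Both are trivial for $l=i$. Otherwise write $g=b\circ g_0$ and $g'=b'\circ g_0'$, suppressing the link, where $b,b'$ are branches of the last step. Let $x$ be its parameter.

For (1), use induction if $y\in\ran b$. If not, and $b$ is the left branch, then $e(y)$ is above the whole range of $e(b)$. If $b$ is the right branch, then $g_0[F_i]$ lies below $x$. By induction the range of $e(g_0)$ lies below $e(x)$, where the two branches agree, and (1) follows.

For (2), $g_0$ and $g_0'$ agree on $F_i$, so $e(g_0)=e(g_0')$. If $b\neq b'$, then $g_0[F_i]$ lies below $x$, and we conclude by (1).
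\end{proof}

Lemma \ref{ext} preserves purity when $i=1$ and the step splits. The following replaces it for $i=0$.

\begin{lemma}\label{blow}
Let $q\in\PP^v(\ka)$, $C=C_1(q)$ and $\gamma\in C_\infty$. Write the top of $q_1$ as $R\cup T$, where $R\subseteq\gamma=\min T$. For $z\in C_\infty$ let $\varphi_z:R\cup T\to\ka^{++}$ be increasing and fix $R$ pointwise, with $\varphi_z[T]$ below $\varphi_{z'}[T]$ when $z<z'$. Then some $q'\in\PP^v(\ka)$ extends every $\varphi_zq$, with witnessing cuts in its cores and with $\varphi_z(\gamma)\in C_0(q')$.
\end{lemma}
\begin{proof}
To form $q_1'$, follow the levels of $q_1$ by a new level $\ze'$ for each level $\ze$ of $C$ other than the first. To the copy of an object $a$ attach the order $R+(C_a\times T)$, the product being lexicographic. To an arrow $g$ attach $\mathrm{id}_R+(g\times\mathrm{id}_T)$. If $\ze$ has parameter $x$, let $\ze'$ split at $(x,\gamma)$.

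If $j$ is the second level of $C$, then $j'$ carries a copy of the top of $q_1$. This joins the new levels to the old. Identify the new top with a set of ordinals by $(z,\xi)\mapsto\varphi_z(\xi)$, and close under composition. The result is a frame: to cover a finite set, follow a chain covering its data in $q_1$, including $\gamma$, by the copy of a chain covering its data in $C$.

Define $\rho:C\to q_1'$ by fixing the first level, sending the other levels $\ze$ to $\ze'$, points $y$ to $(y,\gamma)$, and arrows to the corresponding arrows. It is injective by Lemma \ref{faith}. Let $X_z$ be the cut of $C$ of level $j$ with value $z$. Let $\iota$ be the restriction to $C$ of the isomorphism $q_1\to q_1'|j'$. Then $\rho|j=\iota\circ\hat X_\gamma$, so we have a splitting $1$-step. Its left branch $\rho(X_z)$ acts on points as $\varphi_z$. Apply Lemma \ref{ext}.
\end{proof}

\begin{thm}\label{vellthm}
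Lemma \ref{reflect} and Theorem \ref{pres} remain true if the orders $\PP^v(\ka^{+l})$ are admitted as factors. Moreover, $\PP^v(\ka)$ adds a simplified $(\ka,2)$-morass in Velleman's sense.
\end{thm}
\begin{proof}
Let $z_0<z_1$ be the first two points of $C$ in Lemma \ref{blow}. Taking $\varphi_{z_0}$ to be the identity gives Corollary \ref{grow}. Taking $\gamma=\delta$, $\varphi_{z_0}=\sigma$ and $\varphi_{z_1}$ the identity gives the amalgamation in Lemma \ref{reflect} for $i=0$. These were the only uses of Lemma \ref{ext} with $i=0$. So the proofs of Section \ref{forcing} go through and yield a $(\ka,2)$-morass $M$.

Delete the first two levels of $M$ and the first level of each $M_a$. Identify each $\ze^+$ with the next level, and replace well-orders by ordinals. By Proposition \ref{shape} and Lemma \ref{faith}, each $M_\alpha$ is a fake gap-1 morass, of height $\theta_\alpha$ say, and $M_\ka=M_\infty$ is a simplified $(\ka^+,1)$-morass. The arrows of $M$ are embeddings in Velleman's sense. His composition and limit axioms are Proposition \ref{shape}(2) and (4).

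At each step of $M$, our left branches are exactly the left-branching embeddings. The map $\rho$ is right-branching. Indeed $\rho|j=\hat x$, and $\rho$ maps onto the levels from $\eta$ on and onto the arrows between objects from $\eta$ on. This is so in free splitting $1$-steps, and hence in tight ones.

It remains to see that $M_\alpha=M_\beta|\theta_\alpha$ for $\alpha<\beta\leq\ka$. We first claim that if $g:\alpha\to\beta$ is an arrow and $g(\xi)<\theta_\alpha$, then $g|\xi$ is onto $M_\beta|g(\xi)$. Use induction on $\beta$. At a successor, write $g=b\circ g_0$ with $b$ a branch. If $b=\rho$, then $g_0(\xi)$ is below the level of the parameter. So in any case $b|g_0(\xi)=\iota|g_0(\xi)$ is onto. At a limit, given $y\in M_\beta|g(\xi)$, factor $g=g'\circ g_0$ through a lower level with $y\in\ran g'$. Since $g_0(\xi)\leq g(\xi)$, the map $g_0|\xi$ is onto, so $y\in\ran(g|\xi)$.

The equation now follows by induction on $\beta$. It is clear at successors. At a limit, choose $\alpha<\gamma<\beta$ and $g:\gamma\to\beta$ with $\theta_\alpha\in\ran g$, and apply the claim.
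\end{proof}

\section{Countable and singular targets}\label{sing}

Let $\la$ be $\omega$ or singular, $\ka=\la^+$ and $n\geq1$. We modify $\PP(\ka,n)$ so as to add an $(n+1)$-minimal colouring for $\la$. The model theory follows the gap-1 arguments of Vaught, Chang, and Jensen and Silver (see \cite{CK,Jen}).

Use the notation of Subsection \ref{models} with $n+1$ in place of $n$. Take $\mu=\omega_1$, and let $f$ be the minimal colouring added by $\PP(\omega_1,n+1)$. That forcing adds no reals, so we may fix such a theory $T_0$ in $V$, once for each $n$.

A \emph{$\la$-model} is a model $K\in H_\ka$ of $T_0$ in which the members of $\mu^K$ are exactly the ordinals below $\la$, subject to the following.
\begin{itemize}
\item If $\la=\omega$, then $K$ is recursively saturated.
\item If $\la$ is singular, fix successor cardinals $\la_i>\sup_{j<i}\la_j$, for $i<\cf\la$, cofinal in $\la$. Then $K$ comes with a \emph{filtration}: an elementary chain of saturated models $K^i$ of size $\la_i$, defined for all large $i$, with union $K$.
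\end{itemize}
A \emph{$\la$-map} $\tau:K\to K'$ is an elementary embedding fixing $\la$ pointwise. In the singular case it must also \emph{respect $i$} for all large $i$, meaning that $\tau[K^i]\subseteq K'^i$ and $K^i\cap\la=K'^i\cap\la$.

\begin{lemma}\label{modelstep}
For each $\la$-model $K$ and parameter $x$ of $S_{n-1}(K)$, there are a $\la$-model $K'$ and a step from $S_{n-1}(K)$ to $S_{n-1}(K')$, with parameter $x$, whose branches are induced by $\la$-maps.
\end{lemma}
\begin{proof}
Lemma \ref{level} gives a level $\ze$ of $S_n(K)$, with parameter $\bar x$, such that $(K_\ze,\bar x)\equiv(K,x)$. The models $K$, $K_\ze$ and $K_{\ze^+}$ have the same $\mu$, and the branches fix it pointwise.

If $\la=\omega$, all three are countable and recursively saturated. Having the same integers, they code the same sets of formulas. So $(K,x)\cong(K_\ze,\bar x)$ by back-and-forth.

If $\la$ is singular, filter $K_\ze$ and $K_{\ze^+}$ by intersecting with those $K^i$ that contain $\ze$ and $x$. Successive back-and-forth arguments give an isomorphism $(K,x)\cong(K_\ze,\bar x)$ matching these filtrations. Each branch is an element of some $K^i$, and so respects all large $i$.

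In either case, identify $K$ with $K_\ze$ and let $K'=K_{\ze^+}$.
\end{proof}

\begin{lemma}\label{modellim}
Let $\la$ be singular and $\gamma<\la_{i_0}$. Let $\st{K_\alpha:\alpha<\gamma}$ be a direct system of $\la$-models whose $\la$-maps respect all $i\geq i_0$. Then there is a $\la$-model $K$ with commuting $\la$-maps $K_\alpha\to K$ that respect all $i\geq i_0$.
\end{lemma}
\begin{proof}
Treat the maps as inclusions. Put $L^i=\bigcup_\alpha K^i_\alpha$ and $U^i=L^i\cap\la$. We claim that a set $\Sigma(v)$ of fewer than $\la_i$ formulas over $L^i$ that is finitely satisfiable in $U^i$ is realised in $U^i$. This is Chang's argument.

Let $\Sigma_\alpha$ be the part of $\Sigma$ over $K_\alpha^i$, and let $u_\alpha\in U^i$ realise it. Members of $\mu$ code finite subsets of $\mu$. By the saturation of $K^i_\alpha$, some $s_\alpha\in U^i$ codes an internally finite set that contains each $u_\beta$ with $\beta\geq\alpha$, and all of whose members satisfy $\Sigma_\alpha$. These sets have the finite intersection property. By the saturation of $K_0^i$ they have a common member, which realises $\Sigma$.

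Take any $\la$-model $K$ filtered from $i_0$ on. By recursion on $i$, build increasing elementary embeddings $L^i\to K^i$ that map $U^i$ onto $K^i\cap\la$. Go forth by saturation, and go back on $K^i\cap\la$ by the claim. Finally rename the elements of $K$ so that $\la$ is fixed.
\end{proof}

Call a system \emph{ind-free} if it is the direct limit of a directed diagram of at most $\la$ free frames. As free frames are finite, a homomorphism from one into a direct limit factors through a stage, uniquely up to passing to a later stage. Hence ind-free systems are closed under direct limits of length at most $\la$. Also, Lemma \ref{free} extends to them: let $Z\st x$ be the direct limit of the steps $F\st x$.

\begin{defn}
A condition of $\PP^+(\la,n)$ is a tuple $(q,K,Z,\pi,w)$. Here $q\in\PP(\ka,n)$, $K$ is a $\la$-model, $Z\in H_\ka$ is ind-free, $\pi$ is a homomorphism from $Z$ onto the top of $q_n$, and $w:Z\to S_{n-1}(K)$ is a homomorphism. A primed condition extends an unprimed one if $q'\leq q$ and there are a $\la$-map $\tau:K\to K'$ and a homomorphism $e:Z\to Z'$ with $\pi'e=\pi$ and $w'e=S_{n-1}(\tau)w$.
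\end{defn}

\begin{thm}\label{plus}
Lemma \ref{reflect} and Theorem \ref{pres} remain true for $\ka=\la^+$ if the orders $\PP^+(\la,n)$ are admitted as factors. The product is $\sigma$-closed if $\la=\omega$, and is $(\gamma+1)$-strategically closed for every $\gamma<\la$ otherwise. Moreover, $\PP^+(\la,n)$ adds an $(n+1)$-minimal colouring for $\la$.
\end{thm}
\begin{proof}
To bound a descending sequence, we choose commuting witnesses $(\tau,e)$, and take the union of the $q$ and the direct limit of the $Z$. For $\la=\omega$ and a sequence of length $\omega$, we also take the direct limit of the models.

For singular $\la$, the player who moves at limits fixes $i_0$ with $\la_{i_0}>\gamma$, and in the domain of the first filtration. She chooses the witnesses as play proceeds. If a new map $\tau:K\to K'$ only respects $i\geq i_1$, she replaces $K'^i$ by $\tau[K^i]$ for $i_0\leq i<i_1$. This gives an equivalent condition. At limits she uses Lemma \ref{modellim}. Thus no sequences of length less than $\la$ are added, and hence none of length $\la$, as $\la$ is singular.

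We count $(K,Z,\pi,w)$ as belonging to the lower part. A map on the top acts on it by composition with $\pi$. It remains to check Lemma \ref{ext}. At the last stage of its proof we have a tight step $t$ whose source is the top of $q_n$. Choose $x$ in $Z$ such that $\pi(x)$ is the parameter of $t$, and apply Lemma \ref{modelstep} to $w(x)$. Let $Z'$ be the target of $Z\st x$, and put $\pi'=\pi\st x$ and $w'=w\st x$. By tightness $\pi'$ is onto. So each branch of $t$ lifts to a branch $e$ of $Z\st x$. The image of $e$ under $w'$ is induced by a $\la$-map $\tau$, and $(\tau,e)$ is the required witness. The proofs of Corollary \ref{grow}, Lemma \ref{reflect} and Theorem \ref{pres} now apply unchanged.

By Corollary \ref{grow}, the union of the cores $C_0(q)$ over the generic has order type $\la^{+n+1}$. Each $\pi$ is an order isomorphism on points. For a finite set $a\subseteq C_0(q)$ put
\[c(a)=f^K\big(\{w(y)\cap\theta:\pi(y)\in a\}\big)\in\la.\]
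This value is unchanged under extension. Each finite pattern of equalities of $c$ occurs for $f^K$ in some $K\models T_0$, and hence occurs for $f$. Since $f$ is $(n+1)$-minimal, so is $c$.
\end{proof}

\section{Preserving large cardinals}

Call $\ka$ a \emph{stage} if it is $\omega_1$, an inaccessible cardinal, or the successor of a singular cardinal. Every regular uncountable cardinal is $\ka^{+l}$ for some stage $\ka$ and some $l<\omega$.

\begin{defn}
Let $\RR$ be the reverse Easton iteration that forces at each stage $\ka$ with the full-support product of all $\PP(\ka,n)$ and $\PP^v(\ka^{+l})$. At stage $\omega_1$ we include the factors $\PP^+(\omega,n)$. Let $\RR^+$ be defined in the same way, but including also the factors $\PP^+(\la,n)$ at each stage $\la^+$ with $\la$ singular.
\end{defn}

We use the standard facts about such iterations and about lifting embeddings, as presented in \cite{Cum}.

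\begin{thm}\label{global}
Over a model of \textup{ZFC + GCH}, both $\RR$ and $\RR^+$ preserve \textup{ZFC}, cofinalities and the \textup{GCH}. Both force that every regular uncountable $\ka$ carries a $(\ka,n)$-morass for every $n$, and a simplified $(\ka,2)$-morass in Velleman's sense. For every $n\geq1$, $\RR$ forces gap-$n$ transfer to every infinite regular cardinal, and $\RR^+$ forces gap-$n$ transfer to every infinite cardinal.
\end{thm}
\begin{proof}
The iteration below a stage $\ka$ has a dense subset of size at most $\ka$. The tail from $\ka$ adds no sequences of length less than $\ka$, and tails become arbitrarily strategically closed. So ZFC is preserved.

Cofinalities and the GCH are preserved by induction on the length, with Theorems \ref{pres}, \ref{vellthm} and \ref{plus} handling each iterand. At a limit $\la$ of stages, every sequence of length less than $\la$ is added by a proper initial segment. Together with the bound on size, this preserves all cofinalities and the GCH.

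Morasses and minimal colourings persist in cardinal-preserving extensions, and the top of a $(\ka,n+1)$-morass is a $(\ka^+,n)$-morass. So the morasses are given by Theorems \ref{generic} and \ref{vellthm}. Transfer follows from Lemma \ref{colour} and Theorems \ref{twocard} and \ref{plus}.
\end{proof}

By Theorem \ref{twocard}, for these targets $\la$ the sentences with a model of type $(\la^{+n},\la)$ are exactly the $n$-consistent ones. They include every sentence that has a gap-$n$ model in $L$.

\begin{thm}\label{large}
Assume the GCH.
\begin{enumerate}
\item $\RR$ preserves all supercompact and all extendible cardinals.
\item If $\ka$ is supercompact, then $\RR^+$ forces that $\ka$ is $\ka^{+k}$-supercompact for every $k<\omega$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\ka$ be supercompact and $\la>\ka$ singular. Let $j:V\to M$ witness $\la^{++}$-supercompactness. Write $j(\RR_\la)=\RR_\la*\dot{\mathbb T}$. Since $M[G_\la]$ is closed under $\la^+$-sequences, $\mathbb T$ is $\la^+$-closed in $V[G_\la]$. Its part from $j(\ka)$ on is $j(\ka)$-directed-closed in the corresponding extension of $M$. It therefore has a master condition, bounding the restrictions of the members of $j[G_\la]$ to that part. Forcing with $\mathbb T$ below this condition lifts $j$ to $V[G_\la]$.

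For regular $\nu\in[\ka,\la)$, the derived normal measure on $\mathcal P_\ka\nu$ has size less than $\la$. So it lies in $V[G_\la]$, and it survives the rest of the iteration. Thus $\ka$ remains supercompact.

For (2), use the same argument with $\la=\ka^{+\omega}$. By strategic closure $\mathbb T$ still adds no $\la$-sequences. The master condition is now needed only at the single stage $j(\ka)$, where the iterand is directed-closed.

For an extendible $\ka$ we use the density of master conditions, as in \cite{BT}. Fix a singular $\la>\ka$ with $|V_\la|=\la$, and let $p$ be any condition. For a large $\alpha>\la$, take $j:V_\alpha\to V_\beta$ with critical point $\ka$, such that $j(\ka)$ exceeds $\la^+$ and the support of $p$. Then $j(\RR_\la)=\RR_{j(\la)}$. Directed closure gives a master condition supported in $[j(\ka),j(\la))$, which is compatible with $p$. So the generic contains a master condition for some such $j$. The lift of $j$ restricts to an elementary embedding $V_\la^{V[G]}\to V_{j(\la)}^{V[G]}$.
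\end{proof}

Part (2) is optimal. A $\ka^{+\omega}$-supercompact cardinal is $\ka^{+\omega+1}$-supercompact. By a theorem of Shelah, there is then no special $\ka^{+\omega+1}$-Aronszajn tree (see \cite{CFM}), so even gap-1 transfer to $\ka^{+\omega}$ fails. For the same reason, no forcing that preserves a supercompact cardinal can give transfer to all singular targets.

\section{Separating the gaps}

Directed closure has a further use: it lets a form of Chang's conjecture survive the addition of morasses. Friedman and Golshani \cite{FG} separated the gap-$n$ Kurepa hypotheses, and remarked that gap-1 morasses everywhere need not yield an $(\omega_1,2)$-morass. We now separate the transfer principles.

Let $\mathrm{KH}_n$ state that there are $\aleph_{n+1}$ subsets of $\omega_n$ with only countably many traces on each countable set. Jensen proved that $\mathrm{KH}_n$ holds in $L$ (see \cite[Chapter VII]{Dev}).

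\begin{lemma}\label{kh}
There is an $(n+1)$-consistent sentence $\sigma$ such that $\mathrm{KH}_n$ holds if $\sigma$ has a model of type $(\aleph_{n+1},\aleph_0)$.
\end{lemma}
\begin{proof}
Let $\sigma$ describe predicates $U=U_0\subseteq\dots\subseteq U_{n+1}$, the last being the universe. Each $U_{i+1}$ is linearly ordered, and for $y\in U_{i+1}$ a function $e_y$ maps $U_i$ onto the initial segment ending at $y$. The universe indexes distinct subsets of $U_n$. Their traces on each set $e_{y_n}\cdots e_{y_1}[U_0]$, where $y_i\in U_i$, are enumerated by $U_0$.

In $L$, $\sigma$ has a model of type $(\aleph_{n+1},\aleph_0)$. So it is $(n+1)$-consistent, by Theorem \ref{twocard} in $L$ and absoluteness. In any model of that type, $U_i$ has size and cofinality $\aleph_i$ for $i\geq1$. Hence the sets $e_{y_n}\cdots e_{y_1}[U_0]$ are cofinal among the countable subsets of $U_n$, and $\mathrm{KH}_n$ follows.
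\end{proof}

\begin{thm}\label{separate}
Assume the GCH and let $\ka$ be supercompact. For each $n\geq2$ there is a class-generic extension satisfying the GCH in which gap-$m$ transfer holds for all $1\leq m\leq n$, but
\[(\aleph_{n+2},\aleph_1)\not\to(\aleph_{n+1},\aleph_0).\]
Indeed, transfer of every finite gap holds there to every uncountable cardinal.
\end{thm}
\begin{proof}
Put $\nu=\omega_{n+1}^V$. Let $\BB=\Col(\nu,{<}\ka)*\dot\QQ$, where $\dot\QQ$ names the product of all $\PP(\omega_2,m)$. Then $\BB$ is $\omega_2$-directed-closed. Follow it by
\[\mathbb S=\Col(\omega_1,\omega_2)*\dot\PP^+(\omega,n-1),\]
and then by the iteration $\RR^+$ started at stage $\aleph_{\omega+1}$. The GCH holds throughout. The order $\mathbb S$ is $\sigma$-closed and of size $\nu$, and we take its underlying set to be $\nu$. It makes $\nu=\omega_n$ and $\ka=\omega_{n+1}$.

The collapse turns the $m$-minimal colouring for $\omega_2^V$ into one for $\omega_1$. So the final model has $m$-minimal colourings for all $m$ and all uncountable $\la$, and an $n$-minimal colouring for $\omega$. By Theorem \ref{twocard} and Lemma \ref{kh}, it suffices to refute $\mathrm{KH}_n$. The last part of the forcing adds no subsets of $\ka$, so we may work with $\BB*\dot{\mathbb S}$.

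Let $\theta$ be a large regular cardinal. Let $j:V\to M$ be the ultrapower by a normal fine measure $\mathcal W$ on $\mathcal P_\ka(H_\theta)$.

\smallskip
\noindent\emph{Claim.} If $G\subseteq\BB$ is generic, some further forcing adds a $V$-generic $G^*\subseteq j(\BB)$ with $j[G]\subseteq G^*$.

\smallskip
Let $(c,\dot q)\in\BB$. Take a generic $G_0^*\subseteq\Col(\nu,{<}j(\ka))$ containing $c$, let $G_0$ be its restriction below $\ka$, and lift $j$ to $V[G_0]$. In $M[G_0^*]$, the model $j[H_\theta^{V[G_0]}]$ has size $\nu$, includes $\nu+1$, and is closed under sequences of length less than $\nu$. Lemma \ref{reflect} gives a generic condition for it below $j(q)$. Forcing below that condition produces a $G^*$ such that $j^{-1}[G^*]$ is $V$-generic and contains $(c,\dot q)$. As $V[G^*]$ is a generic extension of $V[j^{-1}[G^*]]$, some extension of $(c,\dot q)$ forces the conclusion of the Claim. The Claim follows by density.

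\smallskip
Suppose that $(b,\dot s)$ forces $\st{\dot a_\xi:\xi<\ka}$ to witness $\mathrm{KH}_n$. For a sufficiently large $\chi$, we build continuous increasing sequences of countable $N_\alpha\prec H_\chi$ and of $N_\alpha$-generic filters $g_\alpha\subseteq\BB\cap N_\alpha$, for $\alpha<\omega_1$. The set $N_\alpha\cap\nu$ will be constant. We also fix one filter $h$ for the interpretation of $\dot{\mathbb S}$, which will be generic over every $\bar N_\alpha[\bar g_\alpha]$. Here bars denote transitive collapses. Start with $N_0$ containing all the objects above, with $b\in g_0$, and with $h$ containing the value of $\dot s$.

Given $N_\alpha$, choose $z\in\bigcap(\mathcal W\cap N_\alpha)$ and put
\[N_{\alpha+1}=\{F(z):F\in N_\alpha\text{ is a function on }\mathcal P_\ka(H_\theta)\}.\]
As usual, $\bar N_{\alpha+1}$ is the ultrapower of $\bar N_\alpha$, and the inclusion corresponds to the ultrapower map. No ordinals below $\nu$ are added, while $z\cap\ka$ is new.

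Apply the Claim in $\bar N_\alpha[\bar g_\alpha]$, choosing the further generic over the countable model $\bar N_\alpha[\bar g_\alpha][h]$. This yields $g_{\alpha+1}\supseteq g_\alpha$. The lifted ultrapower map fixes all subsets of $\bar\nu$, so the interpretation of $\dot{\mathbb S}$ is unchanged. By mutual genericity, $h$ is generic over $\bar N_{\alpha+1}[\bar g_{\alpha+1}]$. At limits take unions. Genericity persists, because each dense set appears at an earlier stage.

Let $N$ and $g$ be the unions of the two sequences. Since $g$ is directed and has size $\aleph_1$, it has a lower bound in $\BB$. Below that bound, $h$ corresponds to a countable directed subset of $\mathbb S$, which also has a lower bound. We obtain an extension of $(b,\dot s)$ forcing that the generic extension of $N$ has the same ordinals as $N$. By elementarity, the uncountably many sets $a_\xi$ with $\xi\in N\cap\ka$ then have distinct traces on the countable set $N\cap\nu$. This is a contradiction.
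\end{proof}

Two questions remain. We do not know whether an inaccessible cardinal suffices for Theorem \ref{separate}, as it does for Silver's case $n=1$. Nor do we know whether $\PP(\ka,n)$ can be made homogeneous in the manner of the mangrove forcing of \cite{BF}. That would be the natural route to preserving all instances of large cardinal properties witnessed by a single embedding, which Theorem \ref{large} does not address.

\end{document}
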